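\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}

\begin{document}
\title[Optimal rate in the Law of Large Numbers]{Optimal Rate in the Law of Large Numbers for Jordan Blocks and Macdonald Coherent Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ergodic central measures on infinite unitriangular matrices over a finite field are indexed by points of the Thoma simplex. The Jordan type of the $n\times n$ corner is a random Young diagram, and the coordinates of the point are the limiting frequencies of its rows and columns. Bufetov and Petrov proved this for zero Plancherel parameter, and Gorin extended it to all Macdonald coherent measures with $0\le q,t<1$.

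We find the rate of this convergence for all $-1<q,t<1$. The worst-case probability that some row or column deviates from its linear prediction by $x\sqrt n$ is $(1+x)e^{-2x^2}$, up to a constant factor depending only on $q$ and $t$. The largest deviation obeys a law of the iterated logarithm with an explicit constant. For $q,t\ge0$, the largest possible bias of a row is asymptotic to $2\sqrt{\Theta n}$, where $\Theta=\max(1,\frac{1-t}{1-q})$.

The proofs rest on an inequality, derived from the skew Cauchy identity, which controls the dependence of a Macdonald function on its largest or smallest variable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model and the results are presented in \S\S\ref{sub:model}--\ref{sub:results}. The method is explained in \S\ref{sub:method}, and \S\ref{sub:schur} compares the results with what is known for symmetric groups.

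\subsection{Random matrices and growing Young diagrams}\label{sub:model}

Fix $q,t\in(-1,1)$ and put
\[
\theta_r=\frac{1-t^r}{1-q^r},\qquad \theta=\theta_1,\qquad \Theta=\sup_{r\ge1}\theta_r .
\]
For $q,t\ge0$ one has $\Theta=\max(1,\theta)$. In this paper a \emph{specialization} is a triple $\rho=(\al;\be;\ga)$, where $\al_1\ge\al_2\ge\dots\ge0$ (the usual variables), $\be_1\ge\be_2\ge\dots\ge0$ (the dual variables), $\ga\ge0$, and $|\rho|:=\sum\al_i+\sum\be_i+\ga<\infty$. Symmetric functions are evaluated at $\rho$ through the power sums:
\begin{equation}\label{eq:spec}
p_1(\rho)=|\rho|,\qquad p_r(\rho)=\sum_i\al_i^r+(-1)^{r-1}\frac{\theta^r}{\theta_r}\sum_i\be_i^r\quad(r\ge2).
\end{equation}
The \emph{Thoma simplex} $\Omega$ is the set of specializations $\omega$ with $|\omega|=1$.

Let $P_\la$ be the Macdonald symmetric functions. Define positive numbers $\psi'_{\nu/\la}$ and $\dim\la$ by
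\begin{equation}\label{eq:pieri1}
p_1P_\la=\sum_{\nu:\,\la\nearrow\nu}\psi'_{\nu/\la}P_\nu,\qquad p_1^n=\sum_{|\la|=n}\dim\la\cdot P_\la ,
\end{equation}
where $\la\nearrow\nu$ means that $\nu$ is $\la$ with one more box. For $\omega\in\Omega$, let $\la(0)=\varnothing,\la(1),\la(2),\dots$ be the Markov chain which moves from $\la$ to $\nu$ with probability $\psi'_{\nu/\la}P_\nu(\omega)/P_\la(\omega)$. The law of $\la(n)$ is the \emph{coherent measure} $\dim\la\cdot P_\la(\omega)$. By Matveev's proof of the Kerov conjecture \cite{Mat}, these are all the extreme coherent measures.

Let $q=0$ and $t=1/\mathfrak q$, where $\mathfrak q$ is a prime power. Then $\la(n)$ lists the sizes of the Jordan blocks of the $n\times n$ corner of an infinite unitriangular matrix over $F_{\mathfrak q}$, drawn from an ergodic central measure; see \cite[\S4]{GKV} and \cite[\S1.1]{BP}. The parameters denoted by $\be_i,\ga$ in \cite{BP} are $\theta\be_i,\theta\ga$ here.

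\subsection{Rate in the Law of Large Numbers}\label{sub:results}

Write $\la_k$ and $\la'_k$ for row and column lengths, and set
\[
\Delta_n=\sup_{k\ge1}\,\max\big(|\la_k(n)-n\al_k|,\ |\la'_k(n)-n\be_k|\big).
\]
Bufetov and Petrov \cite[Theorem 1.4]{BP} proved that $\la_k(n)/n\to\al_k$ and $\la'_k(n)/n\to\be_k$ almost surely when $q=0$, $0\le t<1$ and $\ga=0$. Uniformly random matrices had been treated by Borodin \cite{Bor99}. The extensions to $\ga>0$ and to $q,t\in[0,1)$ are Conjectures 1.7 and 1.9 of \cite{BP}. Both were recently settled by Gorin \cite[Theorem 1.1]{Gor}: for every $\omega$ and every fixed $\delta>0$ there are $C,c>0$ such that $\Pb(\Delta_n>\delta n)\le Ce^{-cn}$.

Our main result replaces the scale $n$ by $\sqrt n$, removes the dependence on $\omega$, and determines the tail up to a constant factor.

\begin{theorem}\label{thm:tail}
For all $q,t\in(-1,1)$ there is $C=C(q,t)$ such that for every $x>0$
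\[
\tfrac12(1+x)\,e^{-2x^2}\ \le\ \sup_{\omega\in\Omega}\ \sup_{n\ge1}\ \Pb\big(\Delta_n\ge x\sqrt n\big)\ \le\ C(1+x)\,e^{-2x^2}.
\]
The constant is bounded on compact sets of $(q,t)$. In particular, one absolute constant serves all ergodic central measures over all finite fields.
\end{theorem}

The next theorem gives the exact almost sure rate.

\begin{theorem}\label{thm:lil}
Let $q,t\in(-1,1)$, $\omega\in\Omega$ and $p=\max(\al_1,\be_1)$. Almost surely,
\[
\limsup_{n\to\infty}\frac{\Delta_n}{\sqrt{2n\log\log n}}=\sqrt{p(1-p)} .
\]
\end{theorem}

A row length can have a bias of order $\sqrt n$. Here the parameters $q,t$ enter the leading constant.

\begin{theorem}\label{thm:mean}
For all $q,t\in(-1,1)$ there is $C=C(q,t)$ such that
\begin{equation}\label{eq:mean}
|\E\la_k(n)-n\al_k|\le2\sqrt{\Theta n}+Cn^{3/8}\qquad\text{for all }\omega\in\Omega\text{ and }k,n\ge1 .
\end{equation}
If $q,t\in[0,1)$, then
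\begin{equation}\label{eq:meansharp}
\lim_{n\to\infty}\ \sup_{\omega,k}\frac{|\E\la_k(n)-n\al_k|}{\sqrt n}=2\sqrt{\max\Big(1,\frac{1-t}{1-q}\Big)} .
\end{equation}
The same statements hold for $\la'_k$ and $\be_k$, with $q$ and $t$ interchanged.
\end{theorem}

For matrices over $F_{\mathfrak q}$, the limit \eqref{eq:meansharp} is $2$ for rows and $2\sqrt{\mathfrak q/(\mathfrak q-1)}$ for columns.

\begin{remark}
Theorems \ref{thm:tail} and \ref{thm:lil} parallel the Dvoretzky--Kiefer--Wolfowitz inequality \cite{DKW} and the Chung--Smirnov law for empirical distribution functions. The exponent $2x^2$ is the classical one. The additional factor $1+x$ comes from the repulsion of two rows with equal frequencies.
\end{remark}

\begin{remark}
We do not determine the best $C$ in Theorem \ref{thm:tail}. We do not claim that the error $n^{3/8}$ in \eqref{eq:mean} is optimal; after poissonization it becomes $O(1)$, see \eqref{eq:poismean}. We also leave open whether $\Theta$ is optimal when $q$ or $t$ is negative.
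\end{remark}

\subsection{A tilting inequality}\label{sub:method}

The function $P_\la(y,\rho)$ is a polynomial in $y$ of degree at most $\la_1$ with nonnegative coefficients. Thus multiplying $y$ by $e^s\ge1$ multiplies it by at most $e^{s\la_1}$. Our main tool, Proposition \ref{prop:tilt}, reverses this inequality when $y$ exceeds the other usual variables. The loss is explicit, does not depend on $\la$, and disappears as $s\to0$. Ratios of Macdonald functions give martingales, so the inequality bounds exponential moments and running maxima of rows.

Exponential tilting, the comparison of a specialization with a part of it, and uniform bounds on Macdonald weights are the ingredients of Gorin's proof \cite{Gor}, and we use all three. There, skew polynomials are approximated by monomials on the logarithmic scale, with an error that depends on the diagrams and on the number of variables. Proposition \ref{prop:tilt} takes the place of that approximation. It is modeled on the generating function identity of Rains \cite{Rai} for last passage percolation. The use of an additional variable in Proposition \ref{prop:exp} follows the way Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} derive tail bounds from that identity.

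\subsection{Symmetric groups}\label{sub:schur}

For $q=t$ the coherent measures describe the extreme characters of the infinite symmetric group, and the Law of Large Numbers is due to Vershik and Kerov \cite{VK81}. Concentration inequalities for polynomial observables were obtained by F\'eray, M\'eliot and Nikeghbali \cite{FMN}.

The closest quantitative results are those of O'Donnell and Wright \cite[\S1.1]{OW}. For $q=t$, finitely many $\al_i$, and $\be=0$, $\ga=0$, they used the Robinson--Schensted--Knuth algorithm to prove $|\E\la_k(n)-n\al_k|\le2\sqrt n$ and $\E(\la_k(n)-n\al_k)^2=O(n)$. Theorem \ref{thm:mean} extends the first bound, up to a lower order term. To our knowledge, Theorem \ref{thm:tail} is new even for $q=t$.

\subsection{Outline of the paper}
Known formulas are collected in \S\ref{sec:prelim}, and \S\ref{sec:growth} sets up martingales and couplings. The tilting inequality is proved in \S\ref{sec:tilt}. The examples showing optimality are treated in \S\ref{sec:examples}. The three theorems are proved in \S\ref{sec:proof}.

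\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes positive constants which depend only on an upper bound $\bar q<1$ for $\max(|q|,|t|)$. Other dependencies are shown by subscripts. We set $0^0=1$.

\subsection{Macdonald symmetric functions}

We use the notation of \cite[Ch.~VI]{Mac}; see also \cite[\S2]{BC}. Partitions are padded with zeros, and $\mu\prec\la$ means $\la_1\ge\mu_1\ge\la_2\ge\mu_2\ge\cdots$. Put
\[
f(u)=\frac{(tu;q)_\infty}{(qu;q)_\infty},\qquad f_j(r)=f(q^rt^j),\qquad \pi(z)=\frac{(tz;q)_\infty}{(z;q)_\infty}=\frac{f(z)}{1-z}.
\]
The function $f$ is positive on $[-1,1]$, and there
\begin{equation}\label{eq:f}
|\log f(u)|\le C|u| .
\end{equation}
By the $q$-binomial theorem, $\pi(z)=\sum_{r\ge0}g_rz^r$ with $g_r=f(1)/f(q^r)$.

In one variable the skew functions vanish unless $\mu\prec\la$. In that case $P_{\la/\mu}(y)=\psi_{\la/\mu}y^{|\la|-|\mu|}$ and $Q_{\la/\mu}(y)=\varphi_{\la/\mu}y^{|\la|-|\mu|}$, where \cite[VI.6, Example 2]{Mac}
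\begin{align}
\psi_{\la/\mu}&=\prod_{1\le i\le j}\frac{f_{j-i}(\mu_i-\mu_j)}{f_{j-i}(\mu_i-\la_{j+1})}\cdot\frac{f_{j-i}(\la_i-\la_{j+1})}{f_{j-i}(\la_i-\mu_j)},\label{eq:psi}\\
\varphi_{\la/\mu}&=\prod_{1\le i\le j}\frac{f_{j-i}(\mu_i-\mu_{j+1})}{f_{j-i}(\mu_i-\la_{j+1})}\cdot\frac{f_{j-i}(\la_i-\la_j)}{f_{j-i}(\la_i-\mu_j)}.\label{eq:phi}
\end{align}
Each of the four fractions equals $1$ for large $j$. For $y,z\ge0$ with $yz<1$, the skew Cauchy identity \cite[VI.7]{Mac} reads
\begin{equation}\label{eq:cauchy}
\sum_\la P_{\la/\nu}(y)Q_{\la/\ka}(z)=\pi(yz)\sum_\mu Q_{\nu/\mu}(z)P_{\ka/\mu}(y).
\end{equation}

The polynomials $P_\la(z_1,\dots,z_d)$ are orthogonal on the unit torus \cite[VI.9]{Mac}. The density with respect to the Haar probability measure, and the squared norms, are
\begin{equation}\label{eq:torus}
\frac{|V(z)|^2}{d!}\prod_{i\ne j}\frac1{f(z_i/z_j)}\qquad\text{and}\qquad\prod_{1\le i<j\le d}\frac{f_{j-i-1}(\la_i-\la_j)}{f_{j-i}(\la_i-\la_j)},
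\end{equation}
where $V$ is the Vandermonde determinant. These identities extend to all $|q|,|t|<1$ by analyticity. The density is invariant under $z\mapsto1/z$, so orthogonality and triangularity give the standard symmetry
\begin{equation}\label{eq:inv}
P_\la(z_1,\dots,z_d)=(z_1\cdots z_d)^{\la_1}P_{\la^*}(1/z_1,\dots,1/z_d),\qquad\la^*_i=\la_1-\la_{d+1-i}.
\end{equation}

\subsection{Specializations}

The union $(\rho_1,\rho_2)$ merges the lists of variables and adds the parameters $\ga$. We write $(y,\rho)$ for $\rho$ with one more usual variable $y$. One has $P_\la(\rho_1,\rho_2)=\sum_\mu P_\mu(\rho_1)P_{\la/\mu}(\rho_2)$. All values $P_{\la/\mu}(\rho)$ are nonnegative. Indeed, for one usual variable this is \eqref{eq:psi}, for one dual variable it follows by Macdonald's duality, and the general case follows by unions and limits.

Suppose that all usual variables of $\rho$ are at most $a$, and let $z\ge0$, $az<1$. The Pieri rule gives
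\begin{equation}\label{eq:pieri}
\sum_\nu Q_{\nu/\mu}(z)P_\nu(\rho)=\Pi_\rho(z)P_\mu(\rho),\qquad \Pi_\rho(z)=e^{\theta\ga z}\prod_i\pi(\al_iz)(1+\theta\be_iz).
\end{equation}
Since $(\log\pi)'(z)=\sum_{r\ge1}\theta_rz^{r-1}$, we have
\begin{equation}\label{eq:Pi}
0\le(\log\Pi_\rho)'(z)\le\frac{\Theta|\rho|}{1-az}.
\end{equation}

\subsection{Binomial tails}

Let $N$ be binomial with parameters $n,\al$, and let $Z=\pm(N-n\al)/\sqrt n$. Hoeffding's lemma \cite{Hoe} gives $\E e^{hZ}\le e^{h^2/8}$. We also need the following classical bounds, for $x>0$:
\begin{equation}\label{eq:bin}
\Pb(Z\ge x)\le\begin{cases}e^{-2.02\,x^2},&\al\notin[\frac25,\frac35],\\[2pt] Cx^{-1}e^{-2x^2},&\al\in[\frac25,\frac35].\end{cases}
\end{equation}
By symmetry it suffices to take the plus sign. The first bound follows from \cite[Theorem 1]{Hoe}, where the coefficient of $x^2$ is $\frac1{1-2\al}\log\frac{1-\al}\al$ for $\al<\frac12$ and $\frac1{2\al(1-\al)}$ for $\al\ge\frac12$. For the second, assume $x\le\sqrt n$ and tilt $N$ by $e^{hN}$ with $h=4x/\sqrt n\le4$. The atoms of the tilted law are at most $C/\sqrt n$. Hence $\Pb(Z\ge x)\le Ce^{-2x^2}n^{-1/2}\sum_{j\ge0}e^{-hj}$, as required.

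\section{Growth of Young diagrams}\label{sec:growth}

\subsection{Chains and martingales}

For $|\rho|\le1$, let $\ka^\rho(n)$ be the Markov chain started at $\varnothing$ which moves from $\ka$ to $\nu$, $\ka\nearrow\nu$, with probability $\psi'_{\nu/\ka}P_\nu(\rho)/P_\ka(\rho)$, and stays at $\ka$ with probability $1-|\rho|$. It lives on $\{\ka:P_\ka(\rho)>0\}$, and $\la(n)=\ka^\omega(n)$.

For arbitrary $\rho$, let $\ka^\rho[\tau]$ be the continuous-time chain with jump rates $\psi'_{\nu/\ka}P_\nu(\rho)/P_\ka(\rho)$. Square brackets will always indicate continuous time. Rescaling $\rho$ only changes the speed of this chain. If $|\rho|\le1$, then $\ka^\rho[\tau]=\ka^\rho(\N_\tau)$, where $\N$ is an independent Poisson process of rate one.

Let $\rho=(y,\rho_0)$ with $y>0$. For real $s$ put
\begin{equation}\label{eq:L}
L_s(\ka)=\frac{P_\ka(ye^s,\rho_0)}{P_\ka(y,\rho_0)} .
\end{equation}
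The numerator and the denominator vanish for the same $\ka$. By \eqref{eq:pieri1}, the processes
\begin{equation}\label{eq:mart}
L_s(\ka^\rho(n))\,\big(1+y(e^s-1)\big)^{-n}\quad(\text{if }|\rho|\le1),\qquad L_s(\ka^\rho[\tau])\,e^{-\tau y(e^s-1)}
\end{equation}
are positive martingales of mean one. By Ville's maximal inequality, such a martingale ever reaches $e^r$ with probability at most $e^{-r}$.

\subsection{Coupling}

The next lemma is standard for Macdonald processes; cf.\ \cite[\S2.3]{BC} and \cite[\S4]{BP}.

\begin{lemma}\label{lem:couple}
Let $\rho=(\rho_1,\rho_2)$. The chains $\ka^\rho$ and $\ka^{\rho_1}$ can be coupled so that $P_{\ka^\rho/\ka^{\rho_1}}(\rho_2)>0$ at all times. This holds in continuous time, and also in discrete time if $|\rho|\le1$.
\end{lemma}

\begin{proof}
After rescaling, it suffices to treat discrete time. Let $\mathsf T,\mathsf T_1$ be the two transition matrices. The matrix $\Lambda(\la,\mu)=P_\mu(\rho_1)P_{\la/\mu}(\rho_2)/P_\la(\rho)$ is stochastic. Comparing the coefficients of $P_\mu(X)$ in
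\[
(p_1(X)+|\rho_2|)P_\la(X,\rho_2)=\sum_\nu\psi'_{\nu/\la}P_\nu(X,\rho_2)
\]
gives $\Lambda\mathsf T_1=\mathsf T\Lambda$. Also $\Lambda(\varnothing,\varnothing)=1$. By Diaconis and Fill \cite[\S2]{DF}, two chains whose transition matrices and initial laws are intertwined by $\Lambda$ can be coupled so that the pair always lies in $\{\Lambda>0\}$.
\end{proof}

In this coupling $\ka^{\rho_1}\subseteq\ka^\rho$. If $\rho_2$ consists of $j$ usual variables, the two diagrams differ by $j$ horizontal strips, and so
\begin{equation}\label{eq:interlace}
\ka^\rho_{i+j}\le\ka^{\rho_1}_i\qquad\text{for all }i.
\end{equation}

\subsection{Transposition}\label{sub:transp}

The automorphism $p_r\mapsto(-1)^{r-1}\theta^r\theta_r^{-1}p_r$ fixes $p_1$. By \cite[VI.(5.1)]{Mac}, it sends $P_\la(\,\cdot\,;q,t)$ to a multiple of $P_{\la'}(\,\cdot\,;t,q)$. By \eqref{eq:spec}, its composition with the $(t,q)$-specialization $(\be;\al;\ga)$ is the $(q,t)$-specialization $(\al;\be;\ga)$. Our transition probabilities do not depend on the normalization of the basis. Hence $\la'(n)$ is the growth chain with parameters $(t,q)$ and $(\be;\al;\ga)$; cf.\ \cite[\S2]{Gor}. It therefore suffices to prove all estimates for rows.

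\section{The tilting inequality}\label{sec:tilt}

\begin{proposition}\label{prop:tilt}
There is $c=c(\bar q)$ such that the following holds for all $s\ge0$, with $K(s)=1+c(1-e^{-s})$.

{\rm(1)} If $y>0$ is larger than every usual variable of $\rho$, then for all $\ka$
\[
e^{s\ka_1}P_\ka(y,\rho)\le K(s)\,\frac{\Pi_\rho(1/y)}{\Pi_\rho(e^{-s}/y)}\,P_\ka(ye^s,\rho).
\]

{\rm(2)} Let $X=(x_1,\dots,x_d)$ and $1/X=(1/x_1,\dots,1/x_d)$, where $x_i>y>0$ for all $i$. Then for all $\ka$ with at most $d+1$ rows
\[
e^{-s\ka_{d+1}}P_\ka(y,X)\le K(s)\,\frac{\Pi_{1/X}(y)}{\Pi_{1/X}(ye^{-s})}\,P_\ka(ye^{-s},X).
\]
\end{proposition}

\begin{proof}
We may assume $v:=e^{-s}<1$. Fix $\nu,\ka$ and put $h=\max(\nu_1,\ka_1)$. The diagrams $\la$ with $\nu\prec\la$ and $\ka\prec\la$ are exactly
\[
\la=(m,\mu_1,\mu_2,\dots),\qquad m\ge h,\quad\mu\prec\nu,\quad\mu\prec\ka .
\]
We first compare the weight of $\la$ on the left of \eqref{eq:cauchy} with the weight of $\mu$ on the right.

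Substitute $\la_{j+1}=\mu_j$ in \eqref{eq:psi}--\eqref{eq:phi}. The first fractions of $\psi_{\la/\nu}$ become the second fractions of $\varphi_{\nu/\mu}$. The second fractions of $\psi_{\la/\nu}$ with $i\ge2$ become the first fractions of $\varphi_{\nu/\mu}$, after a shift of both indices. The same holds for the pair $\varphi_{\la/\ka}$, $\psi_{\ka/\mu}$. Only the second fractions with $i=1$ remain, so
\[
\mathcal R(m,\mu):=\frac{\psi_{\la/\nu}\,\varphi_{\la/\ka}}{\varphi_{\nu/\mu}\,\psi_{\ka/\mu}}=\prod_{j\ge1}\frac{f_{j-1}(m-\mu_j)\,f_{j-1}(m-\la_j)}{f_{j-1}(m-\nu_j)\,f_{j-1}(m-\ka_j)} .
\]
One factor here is $f_0(m-\la_1)=f(1)$. In all other factors the argument is at least $r:=m-h$. By \eqref{eq:f} and the convergence of $\sum_j|t|^{j-1}$, we get $|\log(\mathcal R/f(1))|\le C|q|^r$. The number $g_r$ satisfies the same bound as $\mathcal R$. Hence $\mathcal R\le g_r+C|q|^r$ and $g_r\ge1/C$. The last inequality gives $\pi(v)\ge1/(C(1-v))$. For a suitable $c$, therefore,
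\begin{equation}\label{eq:R}
\sum_{m\ge h}\mathcal R(m,\mu)\,v^m\le v^h\big(\pi(v)+C\big)\le v^{\ka_1}K(s)\,\pi(v).
\end{equation}

Now take $z=v/y$ in \eqref{eq:cauchy}. The term of $\la$ on the left equals
\[
\mathcal R(m,\mu)\,v^m\,Q_{\nu/\mu}(1/y)\,P_{\ka/\mu}(y/v).
\]
Summing over $m$ by \eqref{eq:R} and cancelling $\pi(v)$, we obtain
\[
\sum_\mu Q_{\nu/\mu}(v/y)P_{\ka/\mu}(y)\le v^{\ka_1}K(s)\sum_\mu Q_{\nu/\mu}(1/y)P_{\ka/\mu}(y/v).
\]
Multiply by $P_\nu(\rho)$ and sum over $\nu$. All terms are nonnegative, so \eqref{eq:pieri} gives
\[
\Pi_\rho(v/y)\,P_\ka(y,\rho)\le v^{\ka_1}K(s)\,\Pi_\rho(1/y)\,P_\ka(y/v,\rho),
\]
which is (1).

For (2), apply (1) to $\ka^*$, $1/y$ and $1/X$, and use \eqref{eq:inv} in $d+1$ variables, where $\ka^*_1=\ka_1-\ka_{d+1}$.
\end{proof}

\section{Two extremal specializations}\label{sec:examples}

\subsection{Equal usual variables}

Let $\xi_1>\dots>\xi_d$ be the eigenvalues of a $d\times d$ traceless GUE matrix whose off-diagonal entries have variance one.

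\begin{lemma}\label{lem:gue}
Let $q,t\in(-1,1)$, and let $\omega$ consist of $d$ usual variables equal to $1/d$. As $n\to\infty$, the vector $\big((\la_i(n)-n/d)/\sqrt n\big)_{i\le d}$ converges in law to $\xi/\sqrt d$.
\end{lemma}

\begin{proof}
For $q=t$ this is a theorem of Johansson \cite{Joh}. Let $M_n$ be the law of $\la(n)$, and let $S_n$ be the same law for $q=t$. Fix $R>0$, and consider the $O(n^{(d-1)/2})$ diagrams $(\la_1,\dots,\la_d)$ of size $n$ with
\[
|\la_i-n/d|\le R\sqrt n\quad(i\le d),\qquad\la_i-\la_{i+1}\ge\sqrt n/R\quad(i<d).
\]
Their $S_n$-measure tends to $1$ as $n\to\infty$ and then $R\to\infty$. It suffices to show that $M_n(\la)-S_n(\la)=o(n^{-(d-1)/2})$ uniformly over them, since then $M_n-S_n\to0$ in total variation.

Expand $P_\la(z_1,\dots,z_d)$ over Gelfand--Tsetlin patterns. By Weyl's formula their number is $s_\la(1^d)\asymp n^{d(d-1)/4}$, where $s_\la$ is the Schur polynomial. Their weights, which are products of the numbers \eqref{eq:psi}, are bounded. In all but a fraction $O(n^{-1/4})$ of the patterns, the entries are pairwise at least $n^{1/4}$ apart. Such a pattern has weight $F+o(1)$, where $F=f(1)^{d(d-1)/2}$. Thus, uniformly on the torus,
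\begin{equation}\label{eq:PS}
P_\la(z)=Fs_\la(z)+o\big(s_\la(1^d)\big).
\end{equation}

By \eqref{eq:pieri1}, $\dim\la=\langle p_1^n,P_\la\rangle/\langle P_\la,P_\la\rangle$ for the scalar product \eqref{eq:torus}, and the denominator tends to $1$. By Laplace's method, the measure $|p_1(z)/d|^n|V(z)|^2dz$ has mass of order $n^{-(d^2-1)/2}$ and concentrates near $z_1=\dots=z_d$. At these points $\prod_{i\ne j}f(z_i/z_j)^{-1}=F^{-2}$. Comparing with the same integral for $q=t$, we find
\[
d^{-n}\dim\la=F^{-1}d^{-n}\dim\nolimits_{q=t}\la+o\big(s_\la(1^d)\,n^{-(d^2-1)/2}\big),
\]
where the first term is $O(s_\la(1^d)n^{-(d^2-1)/2})$. Multiplying by \eqref{eq:PS} at $z=(1,\dots,1)$ gives the claim.
\end{proof}

\subsection{The Plancherel specialization}

The following argument uses Borodin's observation \cite{Bor18} that certain averages over Macdonald measures do not depend on $q$.

\begin{lemma}\label{lem:pl}
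Let $0\le q<1$, $0<t<1$ and $\omega=(0;0;1)$. For every $\delta\in(0,2)$, we have $\la'_1(n)>(2-\delta)\sqrt{n/\theta}$ with probability tending to $1$.
\end{lemma}

\begin{proof}
By \cite[VI.3--4]{Mac}, $P_\la(z_1,\dots,z_d)$ is an eigenfunction of the operator
\[
\sum_{I\subseteq\{1,\dots,d\}}\zeta^{|I|}A_I\prod_{i\in I}T_{q,z_i},\qquad A_I=t^{\binom{|I|}2}\prod_{i\in I,\,j\notin I}\frac{tz_i-z_j}{z_i-z_j},
\]
with eigenvalue $\prod_{j\le d}(1+\zeta q^{\la_j}t^{d-j})$. Here $T_{q,z_i}$ multiplies $z_i$ by $q$. Apply this operator to $e^{\tau p_1}$, for distinct positive $z_i$ with sum $1$. For the chain with specialization $(z_1,\dots,z_d)$ this gives
\[
\E\prod_{j\le d}\big(1+\zeta q^{\la_j[\tau]}t^{d-j}\big)=\sum_I\zeta^{|I|}A_I\exp\Big(-\tau(1-q)\sum_{i\in I}z_i\Big).
\]
The right side is unchanged when $(q,\tau)$ is replaced by $(t,\tau/\theta)$. Put $\zeta=t^{J-d}$ and divide by $\prod_{j\le d}(1+t^{J-j})$. Let all $z_i\to1/d$, and then $d\to\infty$. The laws converge pointwise, hence in total variation, to those for $\omega=(0;0;1)$. So for this $\omega$ the mean at time $\tau$ of
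\[
O_q(\la)=\prod_{j\le\la'_1}\frac{1+q^{\la_j}t^{J-j}}{1+t^{J-j}}\in[0,1]
\]
equals the mean of $O_t$ under the classical poissonized Plancherel measure of mean size $\tau/\theta$.

Take $\tau=n$ and $J=\lfloor(2-\delta)\sqrt{n/\theta}\rfloor$. Each factor of $O_t$ with $j\ge J$ is at most $(1+t)/2$. Under the classical measure, $\la'_1/\sqrt{n/\theta}\to2$ in probability \cite{LS,VK77}. Hence the common mean tends to $0$. On the other hand, $O_q(\la)\ge\prod_{i\ge0}(1+t^i)^{-1}$ whenever $\la'_1\le J$. Thus $\Pb(\la'_1[n]\le J)\to0$. Since the diagrams grow and $\Pb(\N_n\le n)\ge\frac12$, also $\Pb(\la'_1(n)\le J)\to0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{Strategy of the proof}

Fix $\omega\in\Omega$. For $k\ge1$ put
\[
\rho_k^+=(\al_k,\al_{k+1},\dots;\be;\ga),\qquad\rho_k^-=(\al_1,\dots,\al_k;0;0).
\]
Let $W^+_k$ be the first row of the chain with specialization $\rho_k^+$, and let $W^-_k$ be the $k$th row of the chain with specialization $\rho_k^-$. By Lemma \ref{lem:couple} and \eqref{eq:interlace}, for each sign $\ep$ there is a coupling in which
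\begin{equation}\label{eq:dom}
\ep\la_k\le\ep W_k^\ep\qquad\text{at all times}.
\end{equation}
So we need only upper bounds on $\ep W^\ep_k$. In \S\ref{sub:add} we obtain them by tilting an additional variable close to $\al_k$. This handles all small $\al_k$ at once. In \S\ref{sub:own} we tilt $\al_k$ itself, which is more precise for the boundedly many remaining rows.

\subsection{An additional variable, and short rows}\label{sub:add}

\begin{proposition}\label{prop:exp}
Let $k\ge1$, $\ep=\pm1$ and $s,\tau>0$. Write $W=W^\ep_k$, $\al=\al_k$, and
\[
H=\tau\al(e^{\ep s}-1-\ep s)+4\sqrt{\Theta\tau}\,\sinh(s/2).
\]
Then, for all real $r$,
\[
\E e^{\ep s(W[\tau]-\tau\al)}\le K(s)e^H,\qquad\Pb\Big(\sup_{u\le\tau}\ep(W[u]-u\al)\ge r\Big)\le K(s)e^{H-sr}.
\]
\end{proposition}

\begin{proof}
It suffices to couple $W$ with a positive martingale $\M$ of mean one so that
\begin{equation}\label{eq:goal}
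e^{\ep s(W[u]-u\al)}\le K(s)e^H\M_u\qquad\text{for all }u\le\tau .
\end{equation}
Put $y=\al+\ep\delta$, with $\delta>0$ chosen below. If $y>0$, let $\ka[u]$ be the chain with specialization $(y,\rho_k^\ep)$, coupled with $W$ by Lemma \ref{lem:couple}. Let $\M_u=L_{\ep s}(\ka[u])e^{-uy(e^{\ep s}-1)}$, as in \eqref{eq:mart}.

Let $\ep=+1$. Then $W\le\ka_1$. Proposition \ref{prop:tilt}(1) and \eqref{eq:Pi} give
\[
e^{sW[u]}\le K(s)\,e^{\Theta(1-e^{-s})/\delta}\,L_s(\ka[u]).
\]
So \eqref{eq:goal} holds with $H$ replaced by $u\al(e^s-1-s)+(e^s-1)(u\delta+\Theta e^{-s}/\delta)$. For $\delta=\sqrt{\Theta e^{-s}/\tau}$ this is at most $H$.

Let $\ep=-1$, and take $\delta=\sqrt{\Theta/\tau}$. If $\al\le\delta$, then $su\al\le H$, and \eqref{eq:goal} holds with $\M=1$. Otherwise $y>0$, and $W\ge\ka_{k+1}$ by \eqref{eq:interlace}. Apply Proposition \ref{prop:tilt}(2) with $X=(\al_1,\dots,\al_k)$, and \eqref{eq:Pi} with $a=1/\al$ and $|1/X|\le k/\al$. We get
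\[
e^{-sW[u]}\le K(s)\,e^{\Theta ky(1-e^{-s})/\delta}\,L_{-s}(\ka[u]).
\]
Since $ky\le1$, \eqref{eq:goal} holds with $H$ replaced by $u\al(e^{-s}-1+s)+(1-e^{-s})(u\delta+\Theta/\delta)$. This is again at most $H$.
\end{proof}

Applying Jensen's inequality and letting $s\to0$, we obtain
\begin{equation}\label{eq:poismean}
\ep\big(\E W_k^\ep[\tau]-\tau\al_k\big)\le2\sqrt{\Theta\tau}+c,\qquad\text{and hence}\qquad|\E\la_k[\tau]-\tau\al_k|\le2\sqrt{\Theta\tau}+c .
\end{equation}

\begin{lemma}\label{lem:short}
For every $R\ge1$ there are $a_R>0$ and $x_R$, depending only on $R$ and $\bar q$, such that for all $n$ and all $x\ge x_R$
\[
\Pb\Big(|\la_k(j)-j\al_k|\ge x\sqrt n\ \text{ for some $j\le n$ and some $k$ with $\al_k\le a_R$}\Big)\le Ce^{-Rx^2}.
\]
\end{lemma}

\begin{proof}
Fix $\ep$, and $k$ with $\al_k\le a_R$. Let $\mathcal E_k$ be the event $\max_{j\le n}\ep(\la_k(j)-j\al_k)\ge x\sqrt n$. Both $\la_k(j)$ and $j\al_k$ lie in $[0,n/k]$, so we may assume $xk\le\sqrt n$.

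Put $\tau=9n$. By Kolmogorov's inequality, $\sup_{u\le\tau}|\N_u-u|\le6\sqrt n$ with probability at least $\frac34$, independently of $\mathcal E_k$. In that case $\N$ visits every $j\le n$ by time $\tau$. By \eqref{eq:dom} and Proposition \ref{prop:exp},
\[
\Pb(\mathcal E_k)\le C\exp\big(H-s(x-6)\sqrt n\big).
\]
Choose $s=4Rx\sqrt{k/n}\le4R$. For $x\ge12$ we have $s(x-6)\sqrt n\ge2Rx^2\sqrt k$. Since $k\al_k\le1$, we also have $k\al_k\le\sqrt{ka_R}$. Therefore
\[
H\le C_R\big(n\al_ks^2+s\sqrt n\big)\le C'_R\big(x^2\sqrt{a_R}+x\big)\sqrt k\le Rx^2\sqrt k
\]
if $a_R$ is small and $x_R$ is large. So $\Pb(\mathcal E_k)\le Ce^{-Rx^2\sqrt k}$. It remains to sum over $k$ and $\ep$.
\end{proof}

\subsection{Comparison of a long row with a binomial variable}\label{sub:own}

Fix $\ep$, and $k$ with $\al:=\al_k>0$. Write $\rho^\ep_k=(\al,\rho_0)$, let $\ka=\ka(n)$ be the corresponding chain, and let $W=W^\ep_k$. From now on $L_s$ is defined by \eqref{eq:L} with $y=\al$, and
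\[
\Gamma(s)=\log\big(1+\al(e^s-1)\big).
\]

The function $L_s(\ka)$ is a polynomial in $e^s$ with nonnegative coefficients, and $L_0=1$. For each $n$ we can therefore define a random integer $N$ by $\E[e^{sN}\mid\ka]=L_s(\ka)$. By \eqref{eq:mart}, $N$ is binomial with parameters $n,\al$. The polynomial $P_\ka(y,\rho_0)$ has degree at most $\ka_1$ in $y$, and for $\ep=-1$ it is divisible by $y^{\ka_k}$. Hence $D:=\ep(W-N)$ lies in $[0,n]$. Its conditional Laplace transform is
\begin{equation}\label{eq:G}
G(s):=\E[e^{-sD}\mid\ka]=e^{-\ep sW}L_{\ep s}(\ka).
\end{equation}

\begin{lemma}\label{lem:double}
For all $\ka$ and all $0<\sigma\le s$,
\begin{equation}\label{eq:double}
G(\sigma)\le A\,(s/\sigma)^m\,G(s),
\end{equation}
where $A\ge1$ depends only on $\bar q$, and $m=\Theta/\al$. If $\al\ge\frac25$, one can take $m=1$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:tilt} with $y=\al e^{\ep\sigma}$ and with $s-\sigma$ in place of $s$. It gives
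\[
G(\sigma)\le(1+c)\,\frac{\Pi_{\tilde\rho}(e^{-\sigma})}{\Pi_{\tilde\rho}(e^{-s})}\,G(s),
\]
where $\tilde\rho=\al^{-1}\rho_0$ for $\ep=+1$, and $\tilde\rho=(\al/\al_1,\dots,\al/\al_{k-1})$ for $\ep=-1$. In both cases the usual variables of $\tilde\rho$ are at most $1$, and $|\tilde\rho|\le1/\al$. By concavity,
\begin{equation}\label{eq:conc}
\frac{1-re^{-s}}{1-re^{-\sigma}}\le\frac s\sigma\qquad(0\le r\le1).
\end{equation}
Integrating \eqref{eq:Pi} and using \eqref{eq:conc} with $r=1$ proves the first claim.

Let $\al\ge\frac25$. Then $k\le2$ and $\al_{k+2}\le\frac3{10}$. So $\tilde\rho=(r,\rho_1)$, where $0\le r\le1$, the usual variables of $\rho_1$ are at most $\frac34$, and $|\rho_1|\le\frac52$. By \eqref{eq:Pi}, $1\le\Pi_{\rho_1}\le e^{10\Theta}$ on $[0,1]$. The remaining factor of $\Pi_{\tilde\rho}(z)$ is $f(rz)/(1-rz)$. Now \eqref{eq:f} and \eqref{eq:conc} give the second claim.
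\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}

For the lower bound, take $d=2$ in Lemma \ref{lem:gue}. Then $\Delta_n/\sqrt n$ converges in law to $\chi_3/2$, where $\chi_3$ is the norm of a standard Gaussian vector in $\mathbb R^3$. The probability $\Pb(\chi_3\ge2x)$ is at least $e^{-2x^2}$, and also at least $\sqrt{8/\pi}\,xe^{-2x^2}$. So it is at least $\frac12(1+x)e^{-2x^2}$.

For the upper bound, we may assume that $x$ exceeds a large constant. By \S\ref{sub:transp} it suffices to treat rows. Lemma \ref{lem:short} with $R=3$ covers all $k$ with $\al_k\le a_3$, and at most $1/a_3$ indices remain. Fix one of them and a sign $\ep$. In the notation of \S\ref{sub:own}, put
\[
Y=\ep(W-n\al)/\sqrt n,\qquad Z=\ep(N-n\al)/\sqrt n,\qquad\text{so that }D=\sqrt n\,(Y-Z).
\]
By \eqref{eq:dom}, we must show that $\Pb(Y\ge x)\le Cxe^{-2x^2}$. We use \eqref{eq:double} with $m=1$ if $\al\ge\frac25$, and with $m=\Theta/a_3$ otherwise.

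Set $s=x/\sqrt n$, $\sigma=1/(x\sqrt n)$ and $w=(2/s)\log(2^{m+1}A)$. By \eqref{eq:double},
\[
G(s)\le\Pb(D\le w\mid\ka)+e^{-sw/2}G(s/2)\le\Pb(D\le w\mid\ka)+\tfrac12G(s).
\]
Using \eqref{eq:double} again, and then Jensen's inequality, we get
\begin{equation}\label{eq:near}
\Pb(D\le w\mid\ka)\ge\frac{G(s)}2\ge\frac{G(\sigma)}{2Ax^{2m}}\ge\frac{e^{-\sigma\E[D\mid\ka]}}{2Ax^{2m}} .
\end{equation}

The event $\mathcal E=\{x\le Y<2x,\ \E[Z\mid\ka]\ge-x\}$ is determined by $\ka$, and on it $\sigma\E[D\mid\ka]\le3$. If $\mathcal E$ occurs and $D\le w$, then $Z\ge x-C/x$. So \eqref{eq:near} gives
\[
\Pb(\mathcal E)\le Cx^{2m}\,\Pb(Z\ge x-C/x)\le Cxe^{-2x^2}.
\]
The last step is \eqref{eq:bin}. For $\al\in[\frac25,\frac35]$ we have $m=1$. For other $\al$, the power $x^{2m}$ is absorbed by $e^{-0.02x^2}$.

By Markov's and Jensen's inequalities,
\[
\Pb\big(\E[Z\mid\ka]<-x\big)\le e^{-4x^2}\E e^{-4xZ}\le e^{-2x^2}.
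\]
Hence $\Pb(x\le Y<2x)\le Cxe^{-2x^2}$. Summing this over $x,2x,4x,\dots$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:lil}}

Write $\phi(n)=\sqrt{2n\log\log n}$.

\subsubsection*{Upper bound}
Apply Lemma \ref{lem:short} with $n=2^i$ and $x^2=(2/R)\log i$. By the Borel--Cantelli lemma, the rows with $\al_k\le a_R$ together contribute at most $\sqrt{2/R}$ to $\limsup\Delta_n/\phi(n)$. Finitely many rows remain, and $R$ is arbitrary. Each $\al_k$ either equals $p$ or is at most $\min(p,1-p)$, so $\al_k(1-\al_k)\le p(1-p)$. By \eqref{eq:dom} and \S\ref{sub:transp}, it therefore suffices to prove, in the setting of \S\ref{sub:own}, that
\begin{equation}\label{eq:lilup}
\limsup_{n\to\infty}\ \ep(W(n)-n\al)/\phi(n)\le\sqrt{\al(1-\al)}\qquad\text{almost surely}.
\end{equation}

Fix $\delta\in(0,1)$ and put $\bar v=\al(1-\al)+\delta$. For small $s>0$ we have $\Gamma(\pm s)\le\pm\al s+\bar vs^2/2$. Jensen's inequality and \eqref{eq:double} give $G(-s)^{-\delta}\le G(\delta s)\le A\delta^{-m}G(s)$. By \eqref{eq:G}, this means
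\[
(1-\delta)\,\ep sW\le\log(A\delta^{-m})+\log L_{\ep s}(\ka)+\delta\log L_{-\ep s}(\ka).
\]
By \eqref{eq:mart}, outside an event of probability at most $2e^{-r}$ we have $\log L_{\pm s}(\ka(j))\le r+j\Gamma(\pm s)$ for all $j$. In that case
\[
\max_{j\le n}\ep(W(j)-j\al)\le\frac{\log(A\delta^{-m})+(1+\delta)(r+n\bar vs^2/2)}{(1-\delta)s}.
\]
Take $n=\lceil(1+\delta)^i\rceil$, $r=(1+\delta)\log i$ and $s=\sqrt{2r/(n\bar v)}$. By the Borel--Cantelli lemma, the left side of \eqref{eq:lilup} is at most $(1+\delta)^2(1-\delta)^{-1}\sqrt{\bar v}$. Letting $\delta\to0$ gives \eqref{eq:lilup}.

\subsubsection*{Lower bound}
By \S\ref{sub:transp} we may assume $p=\al_1$. We may also assume $v:=p(1-p)>0$. Use \S\ref{sub:own} with $k=1$ and $\ep=+1$, so that $\ka=\la$ and $W=\la_1$.

Suppose the lower bound fails with positive probability. Then there are $\eta\in(0,1)$ and $n_0\ge3$ such that, with $b(n)=\sqrt{\eta v}\,\phi(n)$, the stopping time
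\[
T=\inf\{n\ge n_0:\ \la_1(n)-np>b(n)\}
\]
satisfies $\Pb(T=\infty)>0$.

The martingale $\M_n=L_s(\la(n))e^{-n\Gamma(s)}$ is the density, on the first $n$ steps, of the law $\Pb_s$ of the growth chain with specialization $e^{-\Gamma(s)}(pe^s,\rho_0)\in\Omega$. Let $i\to\infty$, and take $n_i=i^i$ and $s=n_i^{-1/2}\log i$.

The largest usual variable under $\Pb_s$ is $\Gamma'(s)=p+(v+o(1))s$. Also $n_is=\sqrt{n_i}\log i$ is of larger order than $b(n_i)$ and $\sqrt{n_i}$. So Theorem \ref{thm:tail} gives $\Pb_s(T\le n_i)\to1$.

Since $L_s^2\le L_{2s}$ and $n_{i-1}s^2\to0$, we have
\[
\E\M_{n_{i-1}}^2\le e^{n_{i-1}(\Gamma(2s)-2\Gamma(s))}\to1 .
\]
Thus the total variation distance between $\Pb_s$ and $\Pb$ on the first $n_{i-1}$ steps tends to $0$. Consequently, the events $\mathcal E_i=\{n_{i-1}<T\le n_i\}$ satisfy $\Pb_s(\mathcal E_i)\ge\Pb(T=\infty)-o(1)$.

For large $i$, on $\mathcal E_i$ we have $\la_1(T)\le\la_1(T-1)+1\le pT+b(T)+1$. As $L_s(\la)\le e^{s\la_1}$, it follows that on $\mathcal E_i$
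\[
\log\M_T\le s+sb(T)-(v+o(1))\frac{Ts^2}2\le s+\frac{b(T)^2}{2(v+o(1))T}\le(\eta+o(1))\log i .
\]
Since $\Pb_s(\mathcal E_i)=\E[\M_T\mathbf 1_{\mathcal E_i}]$, we get $\Pb(\mathcal E_i)\ge i^{-\eta-o(1)}$. The sum over $i$ diverges, which is impossible because the events $\mathcal E_i$ are disjoint. \qed

\subsection{Proof of Theorem \ref{thm:mean}}

We deduce \eqref{eq:mean} from the continuous-time bounds. Fix $k$, $\ep$ and $n\ge2$. Write $W=W^\ep_k$, $\al=\al_k$ and $B(j)=\ep(\E W(j)-j\al)$. By \eqref{eq:dom}, it suffices to bound $B(n)$ from above.

Suppose first that $\al\le n^{-1/4}$. The process $W$ is nondecreasing, and $n$ is a median of $\N_n$. Hence $\E e^{\ep sW(n)}\le2\E e^{\ep sW[n]}$. Jensen's inequality and Proposition \ref{prop:exp} with $s=n^{-3/8}$ give
\[
B(n)\le2\sqrt{\Theta n}+C\big(s^{-1}+n\al s+s^2\sqrt n\big)\le2\sqrt{\Theta n}+Cn^{3/8}.
\]

Now suppose that $\al>n^{-1/4}$. Use \S\ref{sub:own} with $s=n^{-1/4}/\al\in[n^{-1/4},1]$. Since $D\ge0$, we have $B(j)\ge0$ for all $j$, and $G(s)\le1$ at all times. At time $n$ we have $G(1/n)\ge e^{-1}$, so \eqref{eq:double} gives $\log G(s)\ge-C\al^{-1}\log n$. By \eqref{eq:mart} and Jensen's inequality, for $j\le n$,
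\[
\E\log L_{\ep s}(\ka(n))-\E\log L_{\ep s}(\ka(j))\le(n-j)\Gamma(\ep s)\le(n-j)\al(\ep s+s^2).
\]
Substitute $\log L_{\ep s}=\ep sW+\log G(s)$ and divide by $s$. This gives
\[
B(n)\le B(j)+n^{-1/4}(n-j)+Cn^{1/4}\log n\qquad(j\le n).
\]
Let $\tau=n-n^{5/8}$, and average this over $j=\N_\tau$ on the event $\N_\tau\le n$. By Chebyshev's inequality, that event has probability at least $1-n^{-1/4}$. Moreover, $\E|n-\N_\tau|\le2n^{5/8}$, and $\E B(\N_\tau)\le2\sqrt{\Theta n}+c$ by \eqref{eq:poismean}. As $B\ge0$, we obtain
\[
(1-n^{-1/4})\,B(n)\le2\sqrt{\Theta n}+Cn^{3/8}.
\]
This proves \eqref{eq:mean}.

It remains to prove the lower bound in \eqref{eq:meansharp}. For $d$ equal usual variables we have $\la_1(n)\ge n/d$. By Lemma \ref{lem:gue} and Fatou's lemma, the lower limit in \eqref{eq:meansharp} is at least $\E\xi_1/\sqrt d$. This tends to $2$ as $d\to\infty$, which settles the case $\theta\le1$. If $\theta>1$, then $q>0$. Lemma \ref{lem:pl} for the pair $(t,q)$, together with \S\ref{sub:transp}, then gives $\liminf_n\E\la_1(n)/\sqrt n\ge2\sqrt\theta$ for $\omega=(0;0;1)$. The statements for columns follow from \S\ref{sub:transp}. \qed

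\end{document}
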